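\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\p{\partial}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\bt{\mathbf t}
\newcommand\bs{\mathbf s}
\newcommand\cR{\mathcal R}
\newcommand\cW{\mathcal W}
\DeclareMathOperator{\DP}{DP}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title[Hypergeometric BKP solutions of the KdV hierarchy]{Hypergeometric solutions of the BKP hierarchy that solve the KdV hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized Br\'ezin--Gross--Witten (BGW) and Kontsevich--Witten tau-functions of the KdV hierarchy are known to be hypergeometric solutions of the BKP hierarchy. We find all non-polynomial KdV tau-functions with this property. Apart from the exponentials of linear functions, they form three explicit infinite families. The first family is labeled by an odd integer $p$. It contains the generalized BGW tau-function for $p=1$, a one-parameter deformation of the Kontsevich--Witten tau-function for $p=3$, and a tau-function of the first Painlev\'e equation for $p=5$. The second family contains a $q$-deformation of the generalized BGW tau-function with completely factorized Schur Q-function coefficients.
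\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hypergeometric tau-functions of the BKP hierarchy go back to Orlov \cite{Orl}. Such a tau-function is specified by a weight generating function $r$ on the positive integers and by a second set of times $\bs$. It is equal to $\tau_{r,\bs}(\bt/2)$, where
\begin{equation}\label{HG}
\tau_{r,\bs}(\bt)=\sum_{\lambda\in\DP}2^{-\ell(\lambda)}\,r_\lambda\, Q_\lambda(\bt)\,Q_\lambda(\bs/2),
\qquad r_\lambda=\prod_{j=1}^{\ell(\lambda)}r(1)r(2)\cdots r(\lambda_j),
\end{equation}
and $Q_\lambda$ are the Schur Q-functions. The main theorem of Alexandrov's paper \cite{Ale} says that the generalized Br\'ezin--Gross--Witten (BGW) tau-function, a solution of the KdV hierarchy, is a series of this form:
\begin{equation}\label{BGW}
\tau_{BGW}(\bt,N)=\tau_{r,\bs}(\bt)\quad\text{for}\quad r(n)=\left(n-\tfrac12\right)^2-N^2,\quad s_k=\tfrac{\hbar}{2}\delta_{k,1}.
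\end{equation}
Liu and Yang proved this independently \cite{LY22}. The Kontsevich--Witten tau-function is also of the form \eqref{HG}, with $s_k$ proportional to $\delta_{k,3}$ and a weight that depends on $n$ modulo $3$ \cite{DFIZ,MM,ABKP,MMNO,LY21}.

Later work has taken two directions. The two expansions were used to compute affine coordinates and to study correlators \cite{WY,WYZ,YZ}. The general series \eqref{HG} were studied as generating functions of spin Hurwitz numbers \cite{AS}, and the topological recursion conjectured in \cite{Ale} is proved in \cite{ABDKS}. Every KdV tau-function solves BKP after a rescaling of times \cite{AKdV}, but a generic series \eqref{HG} does not solve KdV. We are not aware of any work that determines which of them do.

In this paper we answer this question for all series \eqref{HG} that are not polynomials, with no assumption on the form of $r$ or $\bs$. The answer is Theorem \ref{T1}. It lists three infinite families of nontrivial solutions, which we call exponential, basic, and algebraic. The two known examples belong to the exponential family, and Theorem \ref{T3} derives both by one argument. This family also gives a Schur Q-function expansion for a solution of the string equation with the dilaton shift in any odd time $t_p$, $p\geq3$. The basic family contains a $q$-deformation of \eqref{BGW} that still solves the ordinary KdV hierarchy, see Theorem \ref{T2}.

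We start from the fact that the BKP two-point function of a KdV tau-function is expressed through two basis vectors of its point of the Sato Grassmannian. This was used by Wang and Yang \cite{WY}, and the converse follows from \cite{AKdV}. Our main observation is that for the series \eqref{HG} this condition is {\em linear} in $r$. We then determine all $\bs$ for which the linear system has a nontrivial solution. If $r$ has a zero, the series \eqref{HG} terminates. Our constructions remain valid in that case, but we do not classify the terminating series.

\bigbreak

\noindent{\bf Notation.} We write $\bt=(t_1,t_3,t_5,\dots)$ for the odd times, and $\bs=(s_1,s_3,s_5,\dots)$ is a sequence of complex numbers. The symbol $[x]$ stands for the times $t_k=x^k/k$. The set of strict partitions is $\DP$, and $\ell(\lambda)$ is the number of parts of $\lambda$. Tau-functions are formal power series with constant term $1$. The coefficient of $x^j$ in a series $g(x)$ is $g_j$. Finally, $(a)_n=\prod_{j=0}^{n-1}(a+j)$ and $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$.

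\subsection{Organization of the paper} Section \ref{S2} collects the known facts that we use and characterizes the KdV tau-functions among the BKP ones. In Section \ref{S3} we derive the linear equations for $r$. They are solved in Section \ref{S4}. In Section \ref{S5} we work out the resulting generalizations of the BGW tau-function.

\section{KdV and BKP hierarchies}\label{S2}

In this section we recall the Sato Grassmannian and the Schur Q-functions, and reduce the KdV property to a condition on a series in two variables.

\subsection{Sato Grassmannian}\label{SSato}

We use the following standard facts \cite{SS,KS,AHV}. A point $\cW$ of the big cell of the Sato Grassmannian is the span of Laurent series $\Phi_i=z^{i-1}(1+O(z^{-1}))$, $i\geq1$. These points are in bijection with the KP tau-functions, and
\begin{equation}\label{Miwa}
\tau_\cW\left([z_1^{-1}]+[z_2^{-1}]\right)=\frac{\Phi_1(z_1)\Phi_2(z_2)-\Phi_2(z_1)\Phi_1(z_2)}{z_2-z_1}.
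\end{equation}
A KdV tau-function is a KP tau-function independent of the even times.

Let $n\geq 1$. If $z^n\cW\subset\cW$, then $\tau_\cW$ is an eigenfunction of $\p/\p t_n$. If $\cW$ is preserved by the Kac--Schwarz operator $z^m\left(z\p_z+\frac{m+1}{2}\right)+cz^n$, then $\tau_\cW$ is an eigenfunction of $\widehat L_m-c\,\p/\p t_n$, where
\[
\widehat L_m=\frac12\sum_{i+j=-m}ij\,t_it_j+\sum_{i}i\,t_i\frac{\p}{\p t_{i+m}}+\frac12\sum_{i+j=m}\frac{\p^2}{\p t_i\p t_j}.
\]

\subsection{Schur Q-functions}\label{SQ}

We encode $\bs$ by the series
\begin{equation}\label{g}
g(x)=\exp\Big(\sum_{k\ \mathrm{odd}}s_kx^k\Big),\qquad g(x)g(-x)=1.
\end{equation}
If two series of this form differ, then the first exponent at which they differ is odd. For $g\neq1$ let $d(g)$ be the largest integer $d$ with $g\in\C[\![x^d]\!]$. It is odd.

Define $\eta_{i,j}$ by
\[
\sum_{i,j\geq0}\eta_{i,j}x^iy^j=\frac{g(x)g(y)-1}{x+y},
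\]
and put $\eta_{i,j}=0$ if an index is negative. The values $Q_{n,m}=Q_{(n,m)}(\bs/2)$ form a skew-symmetric matrix with $Q_{n,0}=g_n$ for $n\geq1$, and for $(n,m)\neq(0,0)$ we have \cite[Section III.8]{Mac}
\begin{equation}\label{Qeta}
Q_{n,m}=\eta_{n-1,m}-\eta_{n,m-1},\qquad g_ng_m=\eta_{n-1,m}+\eta_{n,m-1}.
\end{equation}
The specialization $Q_\lambda([x]+[y])$ vanishes for $\ell(\lambda)>2$. For $\lambda=(n,m)$ with $n>m\geq0$,
\begin{equation}\label{Qxy}
2^{-\ell(\lambda)}Q_\lambda([x]+[y])=\frac{x+y}{x-y}\,(x^ny^m-x^my^n).
\end{equation}

The series $\tau_{r,\bs}(\bt/2)$ is a BKP tau-function for all $r$ and $\bs$ \cite{Orl}. In the expansion of any BKP tau-function in the basis $Q_\lambda(\bt/2)$, all coefficients are Pfaffians of those with $\ell(\lambda)\leq2$ \cite{DJKM,WY}. By \eqref{Qxy}, a BKP tau-function $\tau(\bt/2)$ is therefore determined by $\tau([x]+[y])$.

\subsection{KdV inside BKP}

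Alexandrov proved that $\tau(\bt/2)$ is a BKP tau-function whenever $\tau(\bt)$ is a KdV tau-function \cite{AKdV}. This gives the following criterion.

\begin{lemma}\label{Lrank}
Let $\tau(\bt/2)$ be a BKP tau-function, and write
\[
(x-y)\,\tau([x]+[y])=\sum_{n,m\geq0}B_{n,m}x^ny^m.
\]
Then $\tau(\bt)$ is a KdV tau-function if and only if
\begin{equation}\label{rank}
B_{n,m}=B_{n,1}B_{m,0}-B_{n,0}B_{m,1}\qquad\text{for all } n,m\geq2.
\end{equation}
In this case it corresponds to $\cW=\C[z^2]\Phi_1\oplus\C[z^2]\Phi_2$, where $\Phi_1=\sum_nB_{n,0}z^{1-n}$ and $\Phi_2=-\sum_nB_{n,1}z^{1-n}$.
\end{lemma}

\begin{proof}
The matrix $B$ is skew-symmetric and $B_{1,0}=1$. Hence the equality in \eqref{rank} is automatic if $\min(n,m)\leq1$, and \eqref{rank} says that $B$ has rank two. For a KdV tau-function this follows from \eqref{Miwa}.

Conversely, assume \eqref{rank} and define $\cW$ as in the statement. It lies in the big cell, and \eqref{Miwa} gives $\tau_\cW([x]+[y])=\tau([x]+[y])$. Since $z^2\cW\subset\cW$, we have $\tau_\cW=\exp(\sum_k c_kt_{2k})\,\tau'(\bt)$ with some constants $c_k$. For $y=-x$ the odd times vanish, so $\exp(\sum_k c_kx^{2k}/k)=\tau(\mathbf 0)=1$. Thus all $c_k$ vanish and $\tau_\cW$ is a KdV tau-function. Now $\tau_\cW(\bt/2)$ and $\tau(\bt/2)$ are BKP tau-functions with the same two-variable specialization, so they coincide.
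\end{proof}

\section{Linear equations for the weight generating function}\label{S3}

In this section we apply Lemma \ref{Lrank} to the series \eqref{HG}. We extend $r$ to $\Z$ by
\[
r(1-n)=r(n),
\]
and call the functions with this property {\em symmetric}. Let $D=x\p_x$, so that $r(D)x^n=r(n)x^n$, and consider the subspace
\[
U_g=g(x)\,x^{-1}\C[x^{-1}]\subset\C(\!(x)\!).
\]
It is complementary to $\C[\![x]\!]$, and $U_g\subset xU_g$.

\begin{definition}
Let $\cR(g)$ be the vector space of symmetric functions $r\colon\Z\to\C$ such that $r(D)\,U_g\subset x^2U_g$.
\end{definition}

\begin{proposition}\label{Plin}
If $r\in\cR(g)$, then $\tau_{r,\bs}$ is a KdV tau-function. If $r$ has no zeros, the converse also holds.
\end{proposition}

\begin{proof}
Put $\rho_n=r(1)\cdots r(n)$ and $\rho_0=1$. By \eqref{Qxy},
\[
(x-y)\,\tau_{r,\bs}([x]+[y])=x-y+(x+y)\sum_{n,m\geq0}\rho_n\rho_mQ_{n,m}x^ny^m.
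\]
So for $n,m\geq1$ we have $B_{n,m}=\rho_{n-1}\rho_{m-1}\big(r(m)Q_{n-1,m}+r(n)Q_{n,m-1}\big)$ and
\begin{equation}\label{B01}
B_{n,0}=\rho_{n-1}g_{n-1},\qquad B_{n,1}=\rho_{n-1}\big(r(1)g_1g_{n-1}+(r(n)-2r(1))g_n\big).
\end{equation}
For $n,m\geq2$, equations \eqref{Qeta} give
\begin{gather*}
Q_{n-1,m}=2\eta_{n-2,m}-g_{n-1}g_m,\qquad Q_{n,m-1}=g_ng_{m-1}-2\eta_{n,m-2},\\
g_ng_{m-1}-g_{n-1}g_m=\eta_{n,m-2}-\eta_{n-2,m}.
\end{gather*}
Hence the difference of the two sides of \eqref{rank} is $2\rho_{n-1}\rho_{m-1}\Delta_{n,m}$, where
\[
\Delta_{n,m}=(r(m)-r(1))\,\eta_{n-2,m}-(r(n)-r(1))\,\eta_{n,m-2}.
\]

It remains to show that all $\Delta_{n,m}$ vanish if and only if $r\in\cR(g)$. Expanding $g(x)g(y)/(x+y)$ in nonnegative powers of $y$, we get a basis of $U_g$,
\[
v_j=(-1)^jx^{-j-1}+\sum_{i\geq0}\eta_{i,j}x^i,\qquad j\geq0.
\]
Since $r(0)=r(1)$ and $r(1-m)=r(m)$, for $m\geq2$ we have
\[
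x^{-2}\big(r(D)-r(1)\big)v_{m-2}=(r(m)-r(1))\,v_m-\sum_{n\geq2}\Delta_{n,m}x^{n-2}.
\]
The right-hand side lies in $U_g$ exactly when the last sum is zero.
\end{proof}

Applying $r(D)$ to $x^{-k}g$, we see that a symmetric function $r$ belongs to $\cR(g)$ if and only if for every $k\geq1$ there is a polynomial $P_k$ with
\begin{equation}\label{P}
\sum_{j\geq0}r(j-k)\,g_jx^j=g(x)P_k(x),\qquad \deg P_k\leq k+1.
\end{equation}
One finds $P_k$ by multiplying the left-hand side by $g(-x)$ modulo $x^{k+2}$. An equivalent form of \eqref{P} is
\begin{equation}\label{E}
E(n,k):=\sum_{j=0}^n(-1)^j\,r(j-k)\,g_jg_{n-j}=0,\qquad 1\leq k\leq n-2.
\end{equation}

The space $\cR(g)$ does not change under a {\em rescaling} $g(x)\mapsto g(cx)$, $c\neq0$. It contains every symmetric function $\pi$ of period $d(g)$, because $\pi(D)x^{-k}g=\pi(-k)x^{-k}g$. Further elements come from a first-order version of the problem.

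\begin{lemma}\label{Lfirst}
Let $F\colon\Z\to\C$ be an odd function with $F(D)\,U_g\subset xU_g$. Then the functions $F(n)-F(n-1)$ and $F(n)F(n-1)$ belong to $\cR(g)$.
\end{lemma}

\begin{proof}
Both functions are symmetric. The operator $F(D-1)=xF(D)x^{-1}$ maps $xU_g$ into $x^2U_g$, and $U_g\subset xU_g\subset x^2U_g$.
\end{proof}

\section{Hypergeometric solutions of the KdV hierarchy}\label{S4}

In this section we compute $\cR(g)$ for every $g$.

\subsection{Three families}

For $q\in\C$ not a root of unity (the value $q=0$ is allowed), let
\[
G_q(x)=\sum_{n\geq0}\frac{(-1;q)_n}{(q;q)_n}x^n=\exp\Big(\sum_{k\ \mathrm{odd}}\frac{2x^k}{k(1-q^k)}\Big).
\]
The two expressions agree because both satisfy $(1+x)G_q(qx)=(1-x)G_q(x)$.

We consider the following triples $(p,g,f)$. In each case $p$ is a positive integer, and $f$ is an odd function on $\mathbb Q$ that vanishes outside $\Z$. We give its values at the integers $l\geq1$.

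\smallskip
\begin{itemize}
\item[(I)] {\em Exponential family.} Here $p$ is odd and
\[
g=e^{x^p},\qquad f(l)=\begin{cases} l^3&\text{for } p=1,\\ l&\text{for } p\geq3.\end{cases}
\]
\item[(II)] {\em Basic family.} Here $p$ is odd, $q$ is not a root of unity, and
\[
g=G_q(x^p),\qquad f(l)=\frac{1-q^l}{1+q^l}.
\]
\item[(III)] {\em Algebraic family.} Here $p$ is arbitrary, $A$ is any of the $2^p$ polynomials with $A(0)=1$ and $A(x)A(-x)=1-x^{2p}$, and
\[
g=\frac{A(x)}{\sqrt{1-x^{2p}}},\qquad f(l)=\begin{cases}1/l&\text{for odd } l,\\ 0&\text{for even } l.\end{cases}
\]
\end{itemize}

\begin{lemma}\label{Lfam}
For each of these triples, the function $f\left(\frac np\right)-f\left(\frac{n-1}{p}\right)$ belongs to $\cR(g)$.
\end{lemma}

\begin{proof}
In family (I) with $p=1$ the function is $3n(n-1)+1$, and $x^{-2}D(D-1)=\p_x^2$ preserves $e^xx^{-1}\C[x^{-1}]$. In all other cases we apply Lemma \ref{Lfirst} to $F(n)=f(n/p)$. We must show that $F(D)x^{-k}g\in g\,\C[x^{-1}]$ for $k\geq1$. Put $X=x^p$ and $D_X=X\p_X$.

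In families (I) and (II) we have $g=G(X)$, and $F(D)x^{-k}g=0$ unless $p\mid k$. So it suffices to show that $f(D_X)X^{-l}G\in G\,\C[X^{-1}]$ for $l\geq1$. This is clear in family (I). In family (II) with $q\neq0$, put $w_l=X^{-l}(1+X/q)G$. The $q$-difference equation for $G$ gives
\[
(1\pm q^{D_X})\,w_l=X^{-l}\left(1\pm q^{-l}+(q^{-1}\mp q^{-l})X\right)G.
\]
By triangularity, the series $(1+q^{D_X})w_l$, $l\geq1$, form a basis of $G\,X^{-1}\C[X^{-1}]$. The operator $f(D_X)$ sends them to $(1-q^{D_X})w_l\in G\,\C[X^{-1}]$. The case $q=0$ follows by taking the limit in \eqref{E}.

In family (III), all exponents in $x^{-k}A(x)$ are less than $p$, and $F(n)=0$ unless $n\equiv p \pmod{2p}$. So it suffices to consider the series $X^{-2j-1}(1-X^2)^{-1/2}$, $j\geq0$, on which $F(D)$ acts as $D_X^{-1}$. We have
\[
D_X\left(X^{-2j-1}\sqrt{1-X^2}\right)=\frac{-(2j+1)X^{-2j-1}+2jX^{-2j+1}}{\sqrt{1-X^2}}.
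\]
By triangularity, the images of these series under $D_X^{-1}$ are linear combinations of $X^{-2i-1}\sqrt{1-X^2}=X^{-2i-1}A(-x)\,g$, $i\geq0$. These lie in $g\,\C[x^{-1}]$.
\end{proof}

The series \eqref{HG} is not a polynomial exactly when $\bs\neq\mathbf 0$ and $r$ has no zeros. Our main result is that in this case the list above is complete.

\begin{theorem}\label{T1}
Let $\bs\neq\mathbf 0$, and let $r$ have no zeros. Then $\tau_{r,\bs}(\bt)$ is a tau-function of the KdV hierarchy if and only if one of the following holds:
\begin{enumerate}
\item[(a)] the symmetric function $r$ has period $d(g)$;
\item[(b)] up to a rescaling, $g$ belongs to one of the families {\rm (I)}, {\rm (II)}, {\rm (III)}, and
\begin{equation}\label{main}
r(n)=\pi(n)+\beta\left(f\Big(\frac np\Big)-f\Big(\frac{n-1}{p}\Big)\right),
\end{equation}
where $\beta\neq0$ and $\pi$ is a symmetric function of period $d(g)$.
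\end{enumerate}
These conditions remain sufficient if $r$ has zeros.
\end{theorem}

Case (a) is trivial. Indeed, let $d=d(g)$ and $\Pi=r(1)\cdots r(d)$. Then $Q_{n,m}=0$ unless $d\mid n+m$, and in that case $\rho_n\rho_m=r(1-m)\cdots r(n)=\Pi^{(n+m)/d}$. By Section \ref{SQ} we may replace $r$ by the constant $\Pi^{1/d}$, and the Cauchy formula gives $\tau_{r,\bs}=\exp\big(\sum_k k\,\Pi^{k/d}s_kt_k\big)$.

Case (b) is never trivial. Consider the potential $V(t_1)=\p_{t_1}^2\log\tau_{r,\bs}(t_1,0,0,\dots)$. For $p=1$ we have $V(0)=r(1)(r(2)-r(1))s_1^2\neq0$. For $p\geq2$ the term of lowest degree in $\tau_{r,\bs}-\tau_{\pi,\bs}$ is $\frac12\beta f(1)\rho_{p-1}g_pQ_{(p)}(\bt)$, so $V$ vanishes at the origin to order exactly $p-2$.

Sufficiency in Theorem \ref{T1} follows from Proposition \ref{Plin} and Lemma \ref{Lfam}. In the rest of this section we prove necessity. We fix $g\neq1$ and an arbitrary $r\in\cR(g)$, possibly with zeros, and show that (a) or (b) holds. We are free to rescale $g$, to multiply $r$ by a nonzero constant, and to add a constant to $r$.

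\subsection{Periodicity}

Let $J=\{j\geq0\mid g_j\neq0\}$. Let $h\geq2$ be the least integer for which $P_{h-1}$ is not constant, and put $h=\infty$ if there is none. By \eqref{P},
\begin{equation}\label{per}
r(j-k)=r(-k)\qquad\text{for } j\in J,\quad 1\leq k\leq h-2.
\end{equation}

\begin{lemma}\label{Lper}
Every positive $j\in J$ is a period of the restriction of $r$ to the interval $I=[2-h,h-1]$.
\end{lemma}

\begin{proof}
Let $m,m+j\in I$. If $m\leq-1$, use \eqref{per} with $k=-m$. If $m+j\geq2$, use \eqref{per} with $k=m+j-1$ and the symmetry of $r$. Otherwise $m=0$ and $j=1$, and $r(0)=r(1)$.
\end{proof}

For $h=\infty$ this gives case (a). We treat $h=2$ and $3\leq h<\infty$ separately.

\subsection{The case \texorpdfstring{$h=2$}{h=2}}

Since $P_1=r(2)+(r(1)-r(2))\left(g_1x-\frac12g_1^2x^2\right)$, we have $h=2$ if and only if $g_1\neq0$ and $r(1)\neq r(2)$.

\begin{proposition}\label{P2}
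If $h=2$, then {\rm (b)} holds, either with $p=1$ or with $p=2$ in family {\rm (III)}.
\end{proposition}

\begin{proof}
Normalize $g_1=2$, $r(1)=1$, $r(2)=0$, and put $u=g_3$. By \eqref{g}, $g_2=2$ and $g_4=2u-2$. Equation \eqref{P} with $k=1$ reads
\begin{equation}\label{k1}
r(j-1)\,g_j=2(g_{j-1}-g_{j-2}).
\end{equation}
For $j=4$ it shows that $u\neq1$ and $r(3)=(u-2)/(u-1)$. Equation \eqref{P} with $k=2$ reads
\begin{equation}\label{k2}
r(j-2)\,g_j=r(3)(g_j-2g_{j-1})+\kappa_2\,g_{j-2}+\kappa_3\,g_{j-3},
\end{equation}
where $\kappa_2=2r(3)+2$ and $\kappa_3=u-4-u\,r(3)$.

It is enough to identify $g$. Indeed, none of the series in the statement has two consecutive zero coefficients, so for them \eqref{k1} and \eqref{k2} determine $r$. The corresponding functions of Lemma \ref{Lfam} take different values at $1$ and $2$, so after normalization they coincide with $r$.

\smallskip
{\em Step 1: a recursion for $g$.} For odd $n\geq5$ put
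\[
\alpha_n=g_{n+1}-2g_n,\qquad \gamma_n=r(n-1)\,g_n,\qquad \zeta_n=r(n-1)\,\alpha_n.
\]
From $g(x)g(-x)=1$, \eqref{k1}, and \eqref{k2} with $j=n+1$, we get
\begin{equation}\label{univ}
\begin{gathered}
\alpha_n=-\frac12\sum_{j=2}^{n-1}(-1)^jg_jg_{n+1-j},\qquad \gamma_n=2(g_{n-1}-g_{n-2}),\\
\zeta_n=r(3)\alpha_n+\kappa_2\,g_{n-1}+\kappa_3\,g_{n-2}-2\gamma_n.
\end{gathered}
\end{equation}
These are universal polynomials in $g_3,\dots,g_{n-1}$ and $1/(u-1)$. By definition,
\begin{equation}\label{rec}
\zeta_n\,g_n=\alpha_n\gamma_n,\qquad g_{n+1}=2g_n+\alpha_n.
\end{equation}
So if $\zeta_n\neq0$, then $g_n$ and $g_{n+1}$ are determined by the preceding coefficients.

\smallskip
{\em Step 2: $u\in\{4/3,4,0\}$.} These values occur, respectively, for the series
\[
e^{2x},\qquad \frac{1+2x}{\sqrt{1-4x^2}},\qquad \frac{1+2x+2x^2}{\sqrt{1+4x^4}}.
\]
They are rescalings of members of (I) with $p=1$ and of (III) with $p=1,2$. By Step 1, it suffices to check that they have $\zeta_n\neq0$ for odd $n\geq5$.

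For the first two series, $g_{n+1}/g_n$ equals $2/(n+1)$ and $2n/(n+1)$. For the third, either $g_{n+1}=g_n\neq0$ or $g_{n+1}\neq0=g_n$. So $\alpha_n\neq0$. The functions of Lemma \ref{Lfam} take the values $3m(m-1)+1$, $-1/(m-1)$, and $f(m/2)$ at an even integer $m$. In each case the value at $m=n-1\geq4$ differs from the value at $m=2$. So $r(n-1)\neq0$ after normalization, and $\zeta_n\neq0$.

\smallskip
{\em Step 3: $u\notin\{4/3,4,0,2\}$.} Choose a root $q$ of $(u-2)q^2+uq+u-2=0$. Then $q\neq0$, $1+q+q^2\neq0$, and $u=2(1+q^2)/(1+q+q^2)$. Roots of unity of orders $1,2,4,6$ would give $u=4/3,4,0,1$. So if $q$ is a root of unity, its order is odd and at least $5$, or even and at least $8$.

The coefficients of $G_q((1-q)x)$ are the rational functions
\[
\hat g_j(q)=\prod_{i=1}^j\frac{(1-q)(1+q^{i-1})}{1-q^i},\qquad\text{with}\qquad
\hat g_j-\hat g_{j-1}=-q\,\frac{1-q^{j-2}}{1-q^j}\,\hat g_{j-1}.
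\]
They agree with $g_j$ for $j\leq4$. By Lemma \ref{Lfam}, Step 1 applies to $\hat g$ for generic $q$. Hence, after substituting $\hat g_j$ in \eqref{univ}, relations \eqref{rec} hold as identities of rational functions of $q$, and
\begin{gather*}
\alpha_n=-\frac{(1-q^2)(1+q^{n-1})}{1-q^{n+1}}\,\hat g_{n-1},\qquad
\gamma_n=-2q\,\frac{1-q^{n-3}}{1-q^{n-1}}\,\hat g_{n-2},\\
\zeta_n=-\frac{(1+q)(1-q^n)}{1-q^{n+1}}\,\gamma_n.
\end{gather*}

If $q$ is not a root of unity, all $\zeta_n$ are nonzero. Then $g=G_q((1-q)x)$, which is in family (II).

Suppose that $q$ has odd order $M\geq5$. The $\hat g_j$ are finite and nonzero for $j<M$, and $\zeta_n\neq0$ for odd $5\leq n\leq M-2$. So $g_j=\hat g_j$ for $j<M$. Then $\zeta_M=0$ and $\alpha_M\gamma_M\neq0$, contradicting \eqref{rec}.

Suppose that $q$ has order $2M\geq8$. The $\hat g_j$ are finite for $j<2M$ and nonzero for $j\leq M$, and $\zeta_n\neq0$ for odd $5\leq n\leq M+1$. So $g_j=\hat g_j$ for $j\leq M+1$. Then $g_{M+1}=0$ and $g_M\neq g_{M-1}$, contradicting \eqref{k1}.

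\smallskip
{\em Step 4: $u=2$.} We claim that $g=G_0=(1+x)/(1-x)$. Otherwise $g=G_0\cdot(1+\delta x^n+O(x^{n+2}))$ with $\delta\neq0$ and odd $n\geq5$. Thus
\[
g_1=\dots=g_{n-1}=2,\qquad g_n=2+\delta,\qquad g_{n+1}=2+2\delta.
\]
By \eqref{k1}, $r(2)=\dots=r(n-2)=0$. Also $r(n-1)=0$, since $\alpha_n=-2$ and \eqref{univ} gives $\zeta_n=0$. It follows that $P_k=2x^k(1-x)$ for $1\leq k\leq n-2$, that is,
\[
r(m)\,g_{m+k}=2(g_m-g_{m-1}),\qquad 1\leq k\leq n-2.
\]
For $m=n$ and $m=n+1$ the right-hand side is $2\delta$. Therefore
\[
g_{n+1}=\dots=g_{2n-1}=2+2\delta\neq0,\qquad r(n)=r(n+1)=\frac{\delta}{1+\delta}.
\]
So $g$ agrees with $G_0\,e^{\delta x^n}$ modulo $x^{2n}$, and hence modulo $x^{2n+1}$. This gives $g_{2n}=(2+\delta)^2/2$. Only $j=0,n-1,n,2n-1,2n$ contribute to $E(2n,n-1)$, and
\[
E(2n,n-1)=\frac{\delta}{1+\delta}\,(2g_{2n}-g_1g_{2n-1})+g_{n-1}g_{n+1}-g_n^2=-\frac{\delta^2}{1+\delta}\neq0.
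\]
This contradicts \eqref{E}.
\end{proof}

\subsection{The case \texorpdfstring{$h\geq3$}{h>2}}

\begin{proposition}\label{P3}
If $3\leq h<\infty$, then {\rm (b)} holds with $p=h$.
\end{proposition}

\begin{proof}
{\em Step 1: the periodic part.} Put $A(x)=\sum_{j\leq h}g_jx^j$. Then $A\neq1$, since otherwise $P_{h-1}$ would be constant. Let $d=\gcd(J\cap[1,h])$. It is odd, because the least positive element of $J$ is odd.

By the theorem of Fine and Wilf \cite{FW}, a sequence of length at least $i+j-\gcd(i,j)$ with periods $i$ and $j$ has period $\gcd(i,j)$. The interval $I$ contains $2h-2$ integers, which is enough for any distinct $i,j\leq h$. So by Lemma \ref{Lper} the restriction of $r$ to $I$ has period $d$. Let $\pi$ be its $d$-periodic extension to $\Z$, and put $\epsilon=r-\pi$. Both functions are symmetric, and \eqref{per} gives
\begin{equation}\label{gap}
\epsilon(j-k)=0\qquad\text{for } j\in J\cap d\Z,\quad 1\leq k\leq h-2.
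\end{equation}
For $k=h-1$ the left-hand side of \eqref{P} is $\pi(h)g+\epsilon(h)$ modulo $x^{h+1}$. Therefore
\begin{equation}\label{Ph}
P_{h-1}=\pi(h)+\beta A(-x),\qquad \beta:=\epsilon(h)\neq0.
\end{equation}

\smallskip
{\em Step 2: the polynomial $A$.} Since $\epsilon(h)\neq0$, equation \eqref{gap} shows that $J$ contains no multiple of $d$ in $[h+1,2h-2]$. Let $n\leq2h-2$ be a multiple of $d$, and let $g_jg_{n-j}\neq0$. One of the two indices is at most $h$, so both are divisible by $d$, and so both are at most $h$. Thus $A(x)A(-x)\equiv g(x)g(-x)=1$ modulo $x^{2h-1}$. As $A(x)A(-x)$ is even, it equals $1+(-1)^hg_h^2x^{2h}$.

Since $A\neq1$, we get $g_h\neq0$ and $d\mid h$. After rescaling $g$ and adding a constant to $r$, we may assume that
\[
A(x)A(-x)=1-x^{2h},\qquad \pi(m)=0\quad\text{for } m\equiv0,1\pmod d.
\]

Put $C(x)=g(x)A(-x)$ and $\beta'=r(h+1)$. By \eqref{Ph},
\begin{equation}\label{C1}
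r(j-h+1)\,g_j=\beta\,C_j.
\end{equation}
For $k=h$ the left-hand side of \eqref{P} is $\beta'+\beta g_1x$ modulo $x^{h+2}$. If $g_{h+1}=0$, it follows that $P_h=(\beta'+\beta g_1x)A(-x)$, that is,
\begin{equation}\label{C2}
r(j-h)\,g_j=\beta'C_j+\beta g_1C_{j-1}.
\end{equation}
In particular, \eqref{C2} holds if $d=1$. From $C=1+O(x^{h+1})$ and $C(x)C(-x)=1-x^{2h}$ we get $C_{2h}=-1/2$. So \eqref{C1} with $j=2h$ gives
\begin{equation}\label{bb}
\beta'g_{2h}=-\beta/2,\qquad\text{and hence}\qquad\beta'\neq0.
\end{equation}

\smallskip
{\em Step 3: all nonnegative multiples of $h$ belong to $J$.} If $d=h$, then $h$ is odd and $A=1\pm x^h$. Changing the sign of $x$ if necessary, we take $A=1+x^h$. By \eqref{C1}, $g_j=0$ implies $C_j=g_j-g_{j-h}=0$, and so $g_{j-h}=0$. The claim follows from $g_0=1$.

Let $d<h$. We first show that
\begin{equation}\label{window}
C_j=0\quad\text{if } d\mid j\ \text{ and }\ J\cap d\Z\ \text{ meets the open interval }(j-h,j).
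\end{equation}
Suppose that $d\mid j$ and $C_j\neq0$. By \eqref{C1}, $\epsilon(j-h+1)\neq0$, so by \eqref{gap} the set $J\cap d\Z$ does not meet $[j-h+2,j-1]$. The remaining point $j-h+1$ is a multiple of $d$ only if $d=1$. In that case $g_{j-1}=0$, so $C_{j-1}=0$ by \eqref{C1}. Then $\epsilon(j-h)\neq0$ by \eqref{C2}, and $j-h+1\notin J$ by \eqref{gap}. This proves \eqref{window}.

Now put $\Gamma=g/A$, so that $C_j=\Gamma_j-\Gamma_{j-2h}$. We prove by induction that
\begin{equation}\label{Gamma}
\Gamma_j\neq0\iff 2h\mid j\qquad\text{for } j\in d\Z_{\geq0}.
\end{equation}
This holds for $j=0$. Assume it for the multiples of $d$ below $j$. Since $g=A\Gamma$, a nonnegative multiple of $d$ below $j$ lies in $J$ if and only if its residue modulo $2h$ lies in $J\cap[0,h]$. The latter set contains $0$, $h$, and, as $d<h$, an element strictly between them. So if $2h\nmid j$, then \eqref{window} applies and $\Gamma_j=C_j=0$. If $2h\mid j$, then $g_j=\Gamma_j$. Were this zero, \eqref{C1} would give $C_j=0$ and hence $\Gamma_{j-2h}=0$, a contradiction. This proves \eqref{Gamma}, and the claim follows.

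In both cases, \eqref{gap} and the symmetry of $\epsilon$ now give
\begin{equation}\label{supp}
\epsilon(m)=0\qquad\text{for } m\not\equiv0,1\pmod h.
\end{equation}

\smallskip
{\em Step 4: $d=d(g)$.} Suppose not. Let $n$ be the least element of $J\setminus d\Z$, and let $b$ be the least positive element of $J$. Both are odd by \eqref{g}, and $n>h\geq b\geq d\geq3$. Only $j=0$ and $j=n$ contribute to $E(n,k)$, so
\begin{equation}\label{nper}
r(n-k)=r(-k),\qquad1\leq k\leq n-2.
\end{equation}
The product $g_jg_{n+b-j}$ can be nonzero only for $j=0,b,n,n+b$. Hence $g(x)g(-x)=1$ gives $g_{n+b}=g_ng_b\neq0$, and $E(n+b,k)=0$ becomes
\[
r(-k)-r(b-k)-r(n-k)+r(n+b-k)=0.
\]
Taking $k=b$ and $k=b-1$ and using \eqref{nper}, we get $r(n)=r(0)=0$ and $r(n+1)=r(1)=0$.

If $n\not\equiv1\pmod h$, then $h\leq n-2$, and \eqref{nper} and \eqref{supp} give
\[
\beta'=r(-h)=r(n-h)=r(n)=0.
\]
If $n\equiv1\pmod h$, they give
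\[
\beta=r(1-h)=r(n+1-h)=r(n+1)=0.
\]
Both conclusions are false, so $J\subset d\Z$.

\smallskip
{\em Step 5: identification.} We now know that $g_{h+1}=0$, so \eqref{C2} holds for every $d$. Also $C\in\C[\![x^h]\!]$: this is clear for $d=h$, and follows from \eqref{Gamma} for $d<h$. Thus $g=AC/(1-x^{2h})$ has $g_{2h}=1/2$, and \eqref{bb} gives $\beta'=-\beta$. Define
\[
f(l)=-\frac{C_{h(l+1)}}{g_{h(l+1)}},\qquad l\geq0,
\]
so that $f(0)=0$ and $f(1)=1$. Extend $f$ to an odd function vanishing outside $\Z$. By \eqref{C1} and \eqref{C2}, $\epsilon(hl)=-\epsilon(hl+1)=\beta f(l)$. Together with \eqref{supp}, this is \eqref{main} with $p=h$. It remains to find $g$ and $f$.

If $d<h$, then $\Gamma$ is even, and $g(x)g(-x)=1$ gives $\Gamma=(1-x^{2h})^{-1/2}$ and $C=(1-x^{2h})^{1/2}$. So $f(2i)=0$ and $f(2i-1)=-\binom{1/2}{i}\big/\binom{-1/2}{i}=1/(2i-1)$. This is family (III).

If $d=h$, then $g=H(X)$ with $X=x^h$. Here $H_1=1$, all $H_l$ are nonzero, and
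\begin{equation}\label{fH}
f(l)=H_l/H_{l+1}-1.
\end{equation}
Equation \eqref{P} with $k=hl$ says that $\sum_jf(j-l)H_jX^j$ is the product of $H$ and a polynomial in $X$ of degree at most $l$. So $H$ and $f$ satisfy the hypothesis of Lemma \ref{Lfirst}, and $\cR(H)$ contains $f(n)-f(n-1)$ and $f(n)f(n-1)$. The values of these functions at $n=1,2$ are $(1,f(2)-1)$ and $(0,f(2))$. In at least one pair the two values differ, so Proposition \ref{P2} applies to $H$.

The algebraic series with $p=2$ has zero coefficients and is excluded. Hence $H$ is one of
\[
e^X,\qquad G_q\left(\tfrac{1-q}{2}X\right),\qquad \frac{1+X}{\sqrt{1-X^2}}.
\]
By \eqref{fH}, $f(l)$ is equal to $l$ in the first case and to $\frac{1+q}{1-q}\cdot\frac{1-q^l}{1+q^l}$ in the second. In the third case it is the function of family (III). Absorbing the constant factor into $\beta$, we obtain (I), (II), or (III) with $p=h$.
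\end{proof}

Lemma \ref{Lper} and Propositions \ref{Plin}, \ref{P2}, and \ref{P3} complete the proof of Theorem \ref{T1}.

\section{Generalizations of the Br\'ezin--Gross--Witten model}\label{S5}

In this section we describe more explicitly two families from Theorem \ref{T1}. Each of them extends \eqref{BGW}. We assume that $\hbar\neq0$.

\subsection{A \texorpdfstring{$q$}{q}-deformation}

For $g=G_q$ the value $Q_\lambda(\bs/2)$ is the principal specialization of the Schur Q-function, which is a product (see \cite{Ros}):
\begin{equation}\label{princ}
Q_\lambda(\bs/2)=\prod_{i=1}^{\ell(\lambda)}\frac{(-1;q)_{\lambda_i}}{(q;q)_{\lambda_i}}\prod_{i<j}\frac{q^{\lambda_j}-q^{\lambda_i}}{1-q^{\lambda_i+\lambda_j}}.
\end{equation}

\begin{theorem}\label{T2}
Let $q\neq0$ be not a root of unity, and fix a value of $\log q$. For every $N\in\C$ the series
\[
\sum_{\lambda\in\DP}\left(\frac{\hbar}{1-q}\right)^{|\lambda|}
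\prod_{i=1}^{\ell(\lambda)}\frac{(q^{\frac12+N};q)_{\lambda_i}\,(q^{\frac12-N};q)_{\lambda_i}}{(q^2;q^2)_{\lambda_i}}
\prod_{i<j}\frac{q^{\lambda_j}-q^{\lambda_i}}{1-q^{\lambda_i+\lambda_j}}\;\frac{Q_\lambda(\bt)}{2^{\ell(\lambda)}}
\]
is a tau-function of the KdV hierarchy. As $\log q\to0$, it tends coefficientwise to $\tau_{BGW}(\bt,N)$.
\end{theorem}

\begin{proof}
By \eqref{princ}, this is the series \eqref{HG} with $g=G_q(\hbar x/(1-q))$ and
\[
r(n)=\frac{(1-q^{n-\frac12+N})(1-q^{n-\frac12-N})}{(1+q^{n-1})(1+q^n)}
=1-\frac{1+q+q^{\frac12+N}+q^{\frac12-N}}{2(1-q)}\,\big(f(n)-f(n-1)\big),
\]
where $f$ is the function of family (II). So Theorem \ref{T1} applies. In the limit, $r(n)/(1-q)^2\to\frac14\big((n-\frac12)^2-N^2\big)$ and $g((1-q)^2x)\to e^{2\hbar x}$. This gives the series in \eqref{BGW}.
\end{proof}

\begin{remark}
We expect the basic family to be related to the self-similar potentials of Shabat and Spiridonov, see \cite{Spi}. We do not prove such a relation here.
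\end{remark}

\subsection{Higher models and their constraints}

Let $p$ be odd and $a\in\C$. Put $\omega(n)=a-n/p$ if $p\mid n$, and $\omega(n)=1$ otherwise. We denote by $\tau_p(\bt,a)$ the series \eqref{HG} with
\begin{equation}\label{pa}
r(n)=\omega(n)\,\omega(1-n),\qquad s_k=-\frac{p\hbar}{2}\,\delta_{k,p}.
\end{equation}
For $p=1$ we have $r(n)=a(a-1)-n(n-1)$. For $p\geq3$ we have $r(pl)=a-l$, $r(pl+1)=a+l$, and $r(n)=1$ otherwise. In both cases $r$ has the form \eqref{main} for family (I). We also introduce the asymptotic Bessel series
\[
F_a(z)=\sum_{l\geq0}\frac{(a)_l(1-a)_l}{l!}\left(\frac{p\hbar}{2z^p}\right)^l.
\]

\begin{theorem}\label{T3}
The series $\tau_p(\bt,a)$ is the KdV tau-function of the point $\cW=\C[z^2]F_a\oplus\C[z^2]\,zF_{a+1}$. It satisfies the Virasoro constraints
\begin{equation}\label{Vir}
\left(\widehat L_{2k}-\frac1\hbar\frac{\p}{\p t_{2k+p}}+\frac{pa(1-pa)}{2}\,\delta_{k,0}\right)\tau_p(\bt,a)=0,\qquad k\geq0.
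\end{equation}
If $p\geq3$ and $a=\frac1{2p}$, it also satisfies the string equation, that is, \eqref{Vir} with $k=-1$.
\end{theorem}

\begin{proof}
The KdV property follows from Theorem \ref{T1}. By Lemma \ref{Lrank} and \eqref{B01}, the point $\cW$ is generated over $\C[z^2]$ by
\[
\sum_{n\geq0}\rho_ng_nz^{-n}\qquad\text{and}\qquad z+\sum_{n\geq1}\rho_{n-1}\big(2r(1)-r(n)\big)g_nz^{1-n}.
\]
Since $\rho_{pl}=(-1)^l(a)_l(1-a)_l$, the first series is $F_a$. For generic $a$ the ratio of the $l$-th coefficients of $F_{a+1}$ and $F_a$ is $(a+l)/(a-l)$. It follows that the second series is $zF_{a+1}$ for $p\geq3$, and $zF_{a+1}+a\hbar F_a$ for $p=1$. The same ratio gives
\[
\frac{z^p}{\hbar}\,(F_a-F_{a+1})=(pa-z\p_z)F_a=(pa+z\p_z)F_{a+1}.
\]
The coefficients of all these series are polynomial in $a$, so the identities hold for every $a$.

For the operator $\mathtt d=z\p_z+z^p/\hbar$ we obtain
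\[
\mathtt d\,F_a=pa\,F_a+\frac{z^{p-1}}{\hbar}\,zF_{a+1},\qquad
\mathtt d\,(zF_{a+1})=(1-pa)\,zF_{a+1}+\frac{z^{p+1}}{\hbar}\,F_a.
\]
Hence $z^{2k}(\mathtt d+k+\frac12)$ preserves $\cW$ for $k\geq0$. If $p\geq3$ and $pa=\frac12$, then $(\mathtt d-\frac12)\cW\subset z^2\cW$, so this is also true for $k=-1$.

By Section \ref{SSato}, for these $k$ the series $\tau_p$ is an eigenfunction of $\mathcal L_k=\widehat L_{2k}-\hbar^{-1}\p/\p t_{2k+p}$. Since $[\mathcal L_0,\mathcal L_k]=-2k\mathcal L_k$, the eigenvalue is zero for $k\neq0$. For $k=0$ it is $-\hbar^{-1}\frac{\p\tau_p}{\p t_p}(\mathbf 0)$. This derivative is the coefficient of $x^{p-1}$ in $\p_y\tau_p([x]+[y],a)|_{y=-x}$, and \eqref{Miwa} gives
\[
\frac{\p\tau_p}{\p t_p}(\mathbf 0)=\frac{p\hbar}{4}\big((p+1)\,a(1-a)-(p-1)\,a(1+a)\big)=\hbar\,\frac{pa(1-pa)}{2}.\qedhere
\]
\end{proof}

\subsection{Examples}

For $p=1$ and $a=\frac12+N$, the constant in \eqref{Vir} is $\frac18-\frac{N^2}{2}$. These are the constraints that uniquely determine the generalized BGW tau-function \cite{ABGW}, with $\hbar$ normalized as in \cite{Ale}. So $\tau_1(\bt,\frac12+N)=\tau_{BGW}(\bt,N)$. The data \eqref{pa} differ from those in \eqref{BGW} by a simultaneous change of sign of $r$ and $\bs$, which does not affect \eqref{HG}. Thus the main theorem of \cite{Ale} is the case $p=1$ of Theorem \ref{T3}.

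For $p=3$ we have
\[
\tau_3(\bt,a)=1+\hbar a\left(t_1^3+\tfrac32(1-3a)\,t_3\right)+O(\hbar^2).
\]
At $a=\frac16$, equations \eqref{Vir} with $k\geq-1$ are the Virasoro constraints of the Kontsevich--Witten tau-function, and we recover its hypergeometric form \cite{ABKP,MMNO,LY21}. The other values of $a$ deform it within the class of hypergeometric KdV tau-functions.

For $p=5$ and $a=\frac1{10}$, the string equation on the $t_1$-axis reads $\p_{t_3}\log\tau_5=\hbar t_1^2/2$. The KdV equation on this axis is $4\,\p_{t_1}\p_{t_3}\log\tau_5=V''+6V^2$, where $V=\p_{t_1}^2\log\tau_5$. Since $\tau_5=1+O(t_1^5)$ there, we get
\[
V''+6V^2=4\hbar t_1,\qquad V(0)=V'(0)=0.
\]
So \eqref{pa} gives a Schur Q-function expansion for a tau-function of the symmetric solution of the first Painlev\'e equation studied by Kitaev \cite{Kit}.

\begin{remark}
Points of the Sato Grassmannian generated by the Airy and Hankel series appear in \cite{KS,AMSM}, and the higher string equations are classical, see \cite{Moo}. What Theorem \ref{T3} adds is the hypergeometric expansion for all $p$ and $a$.
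\end{remark}

\end{document}
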